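\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{pb}[theo]{Problem}
\numberwithin{equation}{section}

\newcommand\Iso{\operatorname{Iso}}
\newcommand\Var{\operatorname{Var}}
\newcommand\eps{\varepsilon}
\newcommand\ch{\mathcal{H}}
\newcommand\cq{\mathcal{Q}}
\newcommand\cu{\mathcal{U}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}


\begin{document}
\title{Approximate saturation and smooth norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gurarii space is the separable Banach space that is approximately saturated with respect to all finite-dimensional spaces. Smaller classes of finite-dimensional spaces lead to the Fra\"iss\'e spaces. A version of Mazur's rotation problem, due to Godefroy, asks whether Hilbert space is the only separable Fra\"iss\'e space with a $C^\infty$ norm. Such a space was known to be isomorphic to Hilbert space; we prove that it is isometric to it. More generally, an equivalent almost transitive norm on a real Hilbert space is Euclidean as soon as it is twice differentiable at one point and its isometry group is approximately transitive on almost Euclidean planes. The proof entails a study of the ellipsoids that realize the Banach--Mazur distance to Hilbert space. It also solves the isometric part of Mazur's problem, with no assumption on planes, for norms whose fourth or sixth power is a polynomial.
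\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ is \emph{approximately saturated} if, for all isometries $f:A\to B$ and $u:A\to X$ with $A$, $B$ finite-dimensional, and for every $\eps>0$, some isometry $h:B\to X$ satisfies $\|hf-u\|\leq\eps$. Rosick\'y and Tholen \cite{RT} obtain a separable space of this kind, the Gurarii space, from their theory of approximate injectivity in metric enriched categories. Gurarii's own motivation \cite{G} was the \emph{rotation problem} of Mazur \cite{B}: must a separable Banach space be a Hilbert space if its isometry group is transitive on the unit sphere? The \emph{isometric part} of this problem assumes in addition that the space is isomorphic to a Hilbert space. Both questions are open; see the survey \cite{CFR}.

It is natural to ask which spaces arise when $A$ and $B$ are confined to a smaller class. Ferenczi, Lopez-Abad, Mbombo and Todorcevic \cite{FLMT} showed that the hereditary, Banach--Mazur closed amalgamation classes correspond to what they call the separable \emph{Fra\"iss\'e spaces} (see Definition \ref{def2.1}). The known examples are the Gurarii space and the spaces $L_p[0,1]$ with $1\leq p<\infty$, $p\neq4,6,8,\dots$, and it is not known whether there are others (see \cite{FLMT,RF}). The only one of these with a $C^\infty$ norm is Hilbert space. Godefroy asked for a proof that Hilbert space is the only separable Fra\"iss\'e space, or even the only separable approximately ultrahomogeneous space, with a $C^\infty$ norm (\cite{CFR}, Problem 5.20). Ferenczi and Lopez-Abad settled the isomorphic side of the question for Fra\"iss\'e spaces.

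\begin{theo}[\cite{FL}, Theorem 4.11]\label{th1.1}
A separable Fra\"iss\'e space admitting a $C^\infty$ bump function is isomorphic to a Hilbert space.
\end{theo}

What remains is an instance of the isometric part of Mazur's problem. Isomorphic invariants are of no help here, and the classical method of averaging an inner product over the isometry group needs amenability, which is not known. The aim of this paper is to settle that instance. We prove that \emph{a Fra\"iss\'e space isomorphic to a Hilbert space is isometric to it, provided its norm is twice differentiable at a single point}. Consequently, \emph{$\ell_2$ is the only separable Fra\"iss\'e space with a $C^\infty$ norm}. Of the Fra\"iss\'e property we use only the part that concerns lines and Euclidean planes.

The proof exhibits two Euclidean planes, in ultrapowers of the space, that no isometry can exchange. The first comes from the ellipsoids realizing the distance to Hilbert space. The duality map is linear on it, while the Hessian of the squared norm varies along it. The second is a random perturbation of the first, and the variation of the Hessian prevents the duality map from being linear on it. Some of the ingredients have a history. Tangent ellipsoids were used by Cabello S\'anchez \cite{C} to describe semitransitive renormings of Hilbert space. Homogeneity is refuted in \cite{FLMT} for $L_4,L_6,\dots$ by means of isometric subspaces that are complemented in different ways, and contractive projections in Fra\"iss\'e spaces are studied in \cite{FL}. Our perturbation combines concentration of measure, as in Milman's proof of Dvoretzky's theorem \cite{M}, with averaging along a shift.

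We do not settle the isometric part of Mazur's problem itself, nor the approximately ultrahomogeneous variant of Godefroy's question, and we do not know whether differentiability can be dropped from our main theorem.

Let us fix the setting. All spaces are real and all maps are linear. An isometry need not be surjective; the surjective isometries $X\to X$ are called \emph{rotations} and form the group $\Iso(X)$. As in \cite{RT}, $f\sim_\eps g$ means $\|f-g\|\leq\eps$. In every space we write
$$
F(x)=\|x\|^2,
$$
and a quadratic form $Q(\cdot)$ and its symmetric bilinear form $Q(\cdot,\cdot)$ carry the same name. The norm is \emph{twice differentiable} at $e\neq0$ if $F(e+h)=F(e)+\ell(h)+H(h)+o(\|h\|^2)$ for a bounded linear form $\ell$ and a bounded quadratic form $H$. This holds whenever the norm is twice Fr\'echet differentiable at $e$ in the usual sense.

Section 2 introduces the transitivity conditions, and Section 3 treats the optimal ellipsoids. In Section 4 we construct the first plane and deduce, without any smoothness assumption, that Euclidean subspaces are $1$-complemented (Theorem \ref{th4.2}). Section 5 contains the perturbation argument and the main results (Theorem \ref{th5.3} and Corollary \ref{cor5.4}). The last section deals with polynomial norms of degree $4$ and $6$, for which almost transitivity alone suffices (Theorem \ref{th6.2}).

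\section{$\eps$-transitivity}

For $\delta\geq0$, a map $j:A\to X$ is a \emph{$\delta$-isometry} if $(1+\delta)^{-1}\|a\|\leq\|ja\|\leq(1+\delta)\|a\|$ for all $a\in A$.

\begin{defi}\label{def2.1}
Let $A$ be a finite-dimensional space. We say that a Banach space $X$ is \emph{ap-transitive on $A$} if for every $\eps>0$ there is $\delta>0$ such that any two $\delta$-isometries $i,j:A\to X$ satisfy $gi\sim_\eps j$ for some $g\in\Iso(X)$. Following \cite{FLMT}, an infinite-dimensional space $X$ is \emph{Fra\"iss\'e} if it is ap-transitive on each of its finite-dimensional subspaces $A$, with $\delta$ depending only on $\eps$ and $\dim A$.
\end{defi}

\begin{rem}\label{re2.2}
(1) $X$ is ap-transitive on $\R$ precisely when it is \emph{almost transitive}, that is, when the orbits of $\Iso(X)$ are dense in the unit sphere.

(2) A Fra\"iss\'e space is ap-transitive on every finite-dimensional space $A$, in particular on $\R$ and on the Euclidean plane $\ell_2^2$. Indeed, if $i,j:A\to X$ are $\delta$-isometries, then $ji^{-1}$ is a $(2\delta+\delta^2)$-isometry on the subspace $iA$.

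(3) A Fra\"iss\'e space $X$ is approximately saturated with respect to its own finite-dimensional subspaces. For isometries $f:A\to B$ and $u:A\to X$ with $B\subseteq X$, choose a rotation $g$ with $gf\sim_\eps u$ and restrict it to $B$.
\end{rem}

By an \emph{ultrapower} of $X$ we always mean a space $Z=X_\cu$, where $\cu$ is an ultrafilter on a set $I$ that carries a family of numbers $\eps_\iota>0$ with $\lim_\cu\eps_\iota=0$. We regard $X$ as a subspace of $Z$. A family $(g_\iota)$ of rotations of $X$ induces a rotation of $Z$, and a bounded family $(Q_\iota)$ of quadratic forms on $X$ induces a quadratic form on $Z$. The form induced by the constant family $Q$ is denoted by $Q_\cu$.

\begin{lemma}\label{le2.3}
Let $X$ be ap-transitive on $A$ and let $Z$ be an ultrapower of $X$. Then $Z$ is ap-transitive on $A$, and any two isometries $i,j:A\to Z$ satisfy $gi=j$ for some rotation $g$ of $Z$.
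\end{lemma}
\begin{proof}
Let $i,j:A\to Z$ be $\delta$-isometries, with $\delta\geq0$, and represent them by families of maps $i_\iota,j_\iota:A\to X$. As the unit sphere of $A$ is compact, for each $\delta'>\delta$ the maps $i_\iota,j_\iota$ are $\delta'$-isometries for $\cu$-almost all $\iota$. Put $d_\iota=\inf_{g\in\Iso(X)}\|gi_\iota-j_\iota\|$ and choose $g_\iota$ attaining this infimum up to $\eps_\iota$. Then $g=(g_\iota)$ satisfies $\|gi-j\|\leq\lim_\cu d_\iota$. The limit is at most $\eps$ whenever $\delta$ is smaller than a number that serves for $\eps$ in $X$, and so it vanishes when $\delta=0$.
\end{proof}

\section{Tangent ellipsoids}

In Sections 3 to 6, unless otherwise stated, \emph{$X$ is an almost transitive Banach space isomorphic to a Hilbert space}. For every number $L\geq 1$, the quadratic forms $Q$ with $Q\leq F\leq LQ$ constitute a compact set in the topology of pointwise convergence. Hence there is a least number $K$ for which
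$$
\ch=\{Q \mid Q\leq F\leq KQ\}
$$
is not empty. It is the square of the Banach--Mazur distance from $X$ to Hilbert space, and the norm is Euclidean precisely when $K=1$.

\begin{lemma}\label{le3.1}
For every unit vector $v\in X$ there are $Q_v^+,Q_v^-\in\ch$ with $Q_v^+(v)=1=KQ_v^-(v)$.
\end{lemma}
\begin{proof}
The functions $x\mapsto\max_{Q\in\ch}Q(x)$ and $x\mapsto\min_{Q\in\ch}Q(x)$ are homogeneous of degree $2$ and invariant under rotations. They are continuous, because $|Q(x)-Q(x')|\leq\|x+x'\|\|x-x'\|$ for $Q\in\ch$. By almost transitivity they equal $aF$ and $bF$, with $1/K\leq b\leq a\leq1$. Any $Q\in\ch$ satisfies $Q/a\leq F\leq (a/b)(Q/a)$. The minimality of $K$ gives $a/b\geq K$, so that $a=1$ and $b=1/K$.
\end{proof}

We fix such forms $Q_v^\pm$ once and for all. They yield the familiar fact that the norm is uniformly smooth and uniformly convex of power type $2$ (see \cite{Fi,C}), in the following form.

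\begin{coro}\label{cor3.2}
On $X$, and on every ultrapower of $X$, the function $F$ is Fr\'echet differentiable. Write $2Jv$ for its derivative at $v$, and put
$$
r(v,h)=F(v+h)-F(v)-2\langle Jv,h\rangle .
$$
Then the duality map $J$ is $2K$-Lipschitz, and
\begin{equation}\label{eq3.1}
F(h)/K\leq r(v,h)\leq KF(h).
\end{equation}
\end{coro}
\begin{proof}
By homogeneity we may assume $\|v\|=1$. The form $KQ_v^--Q_v^+$ is positive semidefinite and vanishes at $v$, so $Q_v^+(v,\cdot)=KQ_v^-(v,\cdot)$. Call this functional $Jv$. From $Q_v^+\leq F\leq KQ_v^-$ we get $Q_v^+(h)\leq r(v,h)\leq KQ_v^-(h)$. This gives \eqref{eq3.1}, hence differentiability, and \eqref{eq3.1} passes to ultrapowers with $J$ computed coordinatewise. For all $v,h,k$ one has
\begin{equation}\label{eq3.2}
2\langle J(v+h)-Jv,k\rangle=r(v,h+k)-r(v,h)-r(v+h,k).
\end{equation}
When $\|k\|=\|h\|$ the right-hand side is at most $4K\|h\|^2$, which proves the Lipschitz bound.
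\end{proof}

Note that $\|Jv\|=\|v\|$, and that $J(gv)=Jv\circ g^{-1}$ for every rotation $g$. If a bounded quadratic form $Q$ lies below $F$, or above $F$, and agrees with $F$ at $v$, then $Jv=Q(v,\cdot)$.

\begin{defi}\label{def3.3}
The \emph{weak variance} of a finitely supported probability measure $\mu$ on a Banach space is
$$
\sigma(\mu)=\sup\Big\{\int\xi^2\,d\mu \Bigm| \xi\text{ is a functional with }\|\xi\|\leq1\Big\}.
$$
\end{defi}

By Lemma \ref{le3.1}, at each unit vector the forms in $\ch$ take every value from $1/K$ to $1$. Nevertheless, there are measures on which they all almost agree. Part (1) of the next statement is the classical dual description of the distance to Hilbert space (see \cite{LP,Kw}); almost transitivity enters in part (3).

\begin{propo}\label{prop3.4}
Let $K>1$ and $\eps>0$. There are finitely supported probability measures $\mu^+,\mu^-$ on the unit sphere of $X$, and a number $\kappa$ with $K/(1+\eps)\leq\kappa\leq K$, such that
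\begin{enumerate}
\item $\int Q\,d\mu^-=\kappa\int Q\,d\mu^+$ for every quadratic form $Q$;
\item $\int(KQ-1)\,d\mu^+\leq\eps$ and $\int(1-Q)\,d\mu^-\leq\eps$ for every $Q\in\ch$;
\item $\sigma(\mu^\pm)\leq 4K^2\eps/(K-1)^2$.
\end{enumerate}
\end{propo}
\begin{proof}
Put $L=K/(1+\eps)$. On the space of symmetric tensors in the algebraic tensor product $X\otimes X$ define
$$
p(\tau)=\inf\Big\{\sum_jF(y_j)-\frac1L\sum_iF(x_i) \Bigm| \tau=\sum_jy_j\otimes y_j-\sum_ix_i\otimes x_i\Big\}.
$$
If $p(0)\geq0$, then $p$ is finite and sublinear, and a linear functional below $p$ provides a quadratic form $Q$ with $Q\leq F\leq LQ$. This is impossible. Hence there are finite families of non-zero vectors with
$$
\sum_ix_i\otimes x_i=\sum_jy_j\otimes y_j\quad\text{and}\quad \kappa:=\sum_iF(x_i)\Big/\sum_jF(y_j)>L .
$$
Let $\mu^+$ put mass proportional to $F(x_i)$ at $x_i/\|x_i\|$, and let $\mu^-$ put mass proportional to $F(y_j)$ at $y_j/\|y_j\|$. Then (1) holds. For $Q\in\ch$ we obtain
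$$
\frac1K\leq\int Q\,d\mu^+=\frac1\kappa\int Q\,d\mu^-\leq\frac1\kappa,
$$
which gives $\kappa\leq K$ and (2).

For (3), let $\xi$ be a functional of norm $1$. As $X$ is reflexive and smooth, $\xi=Je$ for a unit vector $e$. If $x$ is a unit vector and $Q\in\ch$, then $KQ(x+te)\geq F(x+te)\geq1+2t\langle Jx,e\rangle$ for all real $t$. Taking the discriminant we find
$$
\big(KQ(x,e)-\langle Jx,e\rangle\big)^2\leq K\big(KQ(x)-1\big).
$$
Apply this to $Q_e^+$ and to $Q_e^-$. Since $KQ_e^+(x,e)-KQ_e^-(x,e)=(K-1)\xi(x)$, it follows that
$$
(K-1)^2\xi(x)^2\leq2K\big((KQ_e^+(x)-1)+(KQ_e^-(x)-1)\big).
$$
By (2), $\int\xi^2d\mu^+\leq4K\eps/(K-1)^2$. By (1), $\int\xi^2d\mu^-$ is at most $K$ times as large.
\end{proof}

\section{Euclidean planes}

We now sample one point from each of the two measures.

\begin{propo}\label{prop4.1}
Let $K>1$. There are an ultrapower $Z$ of $X$ and linearly independent unit vectors $x,y\in Z$ such that
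\begin{enumerate}
\item the plane $P$ spanned by $x$ and $y$ is Euclidean, and $J:P\to Z^*$ is linear;
\item $r(x,u)\leq F(u)\leq r(y,u)$ for all $u\in X$.
\end{enumerate}
\end{propo}
\begin{proof}
Let $I$ be the directed set of pairs $\iota=(\cq_\iota,\eps_\iota)$ with $\cq_\iota\subseteq\ch$ finite and $\eps_\iota>0$, where $\cq_\iota$ increases and $\eps_\iota$ decreases. Let $\cu$ be an ultrafilter containing all tails of $I$. For unit vectors $x,y\in X$ put
$$
c_\iota(x,y)=(KQ_y^-(x)-1)+(1-Q_x^+(y))+\sum_{Q\in\cq_\iota}\big((KQ(x)-1)+(1-Q(y))\big).
$$
Every summand is non-negative. By \ref{prop3.4}(2), which holds for all forms in $\ch$ simultaneously, the integral of $c_\iota$ against $\mu^+\times\mu^-$ is at most $2(1+|\cq_\iota|)\eps$. As $\eps$ is arbitrary, there are unit vectors $x_\iota,y_\iota$ with $c_\iota(x_\iota,y_\iota)\leq\eps_\iota$.

In $Z=X_\cu$ consider the vectors $x=(x_\iota)$, $y=(y_\iota)$ and the forms $Q^+=(Q^+_{x_\iota})$, $Q^-=(Q^-_{y_\iota})$. Then $Q^+\leq F\leq KQ^-$, with equality throughout at both $x$ and $y$. Moreover,
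\begin{equation}\label{eq4.1}
KQ_\cu(x)=1=Q_\cu(y)\quad\text{for all }Q\in\ch .
\end{equation}
As $K>1$, this shows $x\neq\pm y$. The positive semidefinite form $KQ^--Q^+$ vanishes at $x$ and $y$, hence on $P$. Thus $F=Q^+$ on $P$, and $Jv=Q^+(v,\cdot)$ for all $v\in P$. This proves (1).

By \eqref{eq4.1}, for each $Q\in\ch$ the form $KQ_\cu$ touches $F$ from above at $x$, and $Q_\cu$ touches $F$ from below at $y$. Hence $r(x,u)\leq KQ(u)$ and $r(y,u)\geq Q(u)$ for all $u\in X$. For a given $u\neq 0$, take $Q=Q^-_{u/\|u\|}$ in the first inequality and $Q=Q^+_{u/\|u\|}$ in the second to obtain (2).
\end{proof}

\begin{theo}\label{th4.2}
If $X$ is ap-transitive on $\ell_2^2$, then every non-zero closed subspace of $X$ isometric to a Hilbert space is the range of a projection of norm $1$.
\end{theo}
\begin{proof}
We may assume $K>1$. Let $E$ be such a subspace, with inner product $(\cdot,\cdot)$. By Lemma \ref{le2.3}, every plane in $E$ is the image of $P$ under a rotation of $Z$. So $J$ is linear on each of these planes, and therefore on $E$. For $z\in X$ define $\pi z\in E$ by $(v,\pi z)=\langle Jv,z\rangle$ for all $v\in E$. Then $\pi$ is linear, $\pi z=z$ for $z\in E$, and $\|\pi z\|^2=\langle J\pi z,z\rangle\leq\|\pi z\|\|z\|$.
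\end{proof}

\begin{rem}\label{re4.3}
Ferenczi and Lopez-Abad \cite{FL} ask whether every Fra\"iss\'e space contains a $1$-complemented copy of some $L_p$. Every Fra\"iss\'e space contains $\ell_2$ isometrically (see \cite{FLMT}), so Theorem \ref{th4.2} gives a positive answer for the spaces isomorphic to a Hilbert space.
\end{rem}

\section{Smooth norms}

Twice differentiability at one point spreads to all points, uniformly.

\begin{lemma}\label{le5.1}
Let the norm of $X$ be twice differentiable at some point, and let $Z$ be an ultrapower of $X$. There is a non-decreasing function $\omega$ with $\omega(0+)=0$ and, for each non-zero $v\in Z$, a unique quadratic form $H_v$ on $Z$, such that
$$
|r(v,h)-H_v(h)|\leq\omega(\|h\|/\|v\|)\,\|h\|^2\quad\text{for all }h\in Z .
$$
Moreover:
\begin{enumerate}
\item $0\leq H_v\leq KF$, and $H_{gv}(gh)=H_v(h)$ for every $g\in\Iso(Z)$;
\item $\|J(v+h)-Jv-H_v(h,\cdot)\|\leq3\,\omega(2\|h\|)\,\|h\|$ if $\|v\|=1$ and $\|h\|\leq\frac12$;
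\item $v\mapsto H_v$ is uniformly norm continuous on the unit sphere.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e\in X$ be a unit vector at which the norm is twice differentiable, with quadratic term $H$. Put $\omega(0)=0$ and let $\omega(t)$ be the supremum of $|r(e,h)-H(h)|/\|h\|^2$ over $h\in X$ with $0<\|h\|\leq t$. The required estimate holds in $Z$ for $v=e$ and $H_e=H_\cu$. By Lemma \ref{le2.3}, applied to $A=\R$, every unit vector of $Z$ is the image of $e$ under a rotation, and homogeneity then gives the estimate for all $v\neq0$. Uniqueness holds since $H_v(h)=\lim_{t\to0}r(v,th)/t^2$. Together with \eqref{eq3.1}, this formula implies (1).

Let $\|v\|=1$ and $\|h\|=\|k\|=t\leq\frac12$. Subtracting \eqref{eq3.2} for $-k$ from \eqref{eq3.2} for $k$ gives
$$
4\langle J(v+h)-Jv,k\rangle=r(v,h+k)-r(v,h-k)-r(v+h,k)+r(v+h,-k).
$$
The right-hand side differs from $4H_v(h,k)$ by at most $10\,\omega(2t)t^2$, which proves (2). For unit vectors $v,w$ it follows from (2) and the Lipschitz bound for $J$ that $\|H_v-H_w\|\leq6\,\omega(2t)+4K\|v-w\|/t$ for $0<t\leq\frac12$. This proves (3).
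\end{proof}

The following statement is the heart of the proof. It says that, tested on measures of small weak variance, the Hessian cannot vary along $P$. We will use the Efron--Stein inequality (\cite{BLM}, Theorem 3.1) in this form: if $f$ is a function of independent random variables $z_1,\dots,z_n$, and $f_j$ arises from $f$ by replacing $z_j$ with an independent copy, then $\Var f\leq\sum_j\E\,(f-f_j)_+^2$.

\begin{propo}\label{prop5.2}
Let $K>1$, let $X$ be ap-transitive on $\ell_2^2$, and let its norm be twice differentiable at some point. Take $Z$, $P$, $x$, $y$ as in \ref{prop4.1}. If $\mu_n$ are finitely supported probability measures on the unit sphere of $Z$ with $\sigma(\mu_n)\leq n^{-6}$, then
$$
\lim_{n\to\infty}\int(H_y-H_x)\,d\mu_n=0 .
$$
\end{propo}
\begin{proof}
Write $(\cdot,\cdot)$ for the inner product of $P$. The functions $b_n(v)=\int H_v\,d\mu_n$ on the unit circle of $P$ are bounded and equicontinuous, by Lemma \ref{le5.1}. So it suffices to prove that $b(x)=b(y)$ whenever $b_n\to b$ uniformly along a subsequence. From now on $n$ runs through that subsequence. Put
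$$
v_1=x,\quad v_2=y,\quad v_3=\frac{x+y}{\|x+y\|},\qquad \alpha_1=\alpha_2=1,\quad\alpha_3=-\|x+y\|,
$$
so that $\sum_l\alpha_lv_l=0$ and $\sum_l|\alpha_l|\leq4$. Fix a unit vector $a\in P$, and put $\psi_n(v)=(v,a)\,b_n(v)$ and $\psi(v)=(v,a)\,b(v)$. We will show that
\begin{equation}\label{eq5.1}
\sum_l\alpha_l\psi(v_l)=0 .
\end{equation}
For $a$ orthogonal to $y$ this says $b(x)=b(v_3)$, and for $a$ orthogonal to $x$ it says $b(y)=b(v_3)$. So \eqref{eq5.1} will complete the proof.

\vskip2mm
\noindent\emph{Step 1: the perturbation.}
Let $R$ be the rotation of $P$ through an irrational multiple of $\pi$. By Lemma \ref{le2.3} it extends to some $g\in\Iso(Z)$. Put $C=\sqrt{2K}$ and fix $s$ with $0<sC\leq\frac12$. For each $n$, take independent random variables $u_1,\dots,u_n$ with law $\mu_n$ and, independently of these, independent uniform signs $\theta_1,\dots,\theta_n$. Put
$$
z_j=\theta_j\,g^ju_j,\qquad \Gamma v=\frac1{\sqrt n}\sum_{j=1}^n(v,R^ja)\,z_j,\qquad Tv=v+s\,\Gamma v\qquad(v\in P).
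$$
The $z_j$ are independent symmetric unit vectors, and $\E\,\xi(z_j)^2\leq n^{-6}$ for every fixed functional $\xi$ with $\|\xi\|\leq1$.

Choose a quadratic form $Q_0$ on $Z$ with $Q_0\leq F\leq KQ_0$. Conditioning on $z_k$ gives $\E\,Q_0(z_j,z_k)^2\leq n^{-6}$ for $j\neq k$. By Markov's inequality, the event
$$
\Omega=\{\,|Q_0(z_j,z_k)|\leq1/n\text{ for all }j\neq k\,\}
$$
has probability at least $1-n^{-2}$. On $\Omega$ we have $Q_0(\sum c_jz_j)\leq2\sum c_j^2$ for all scalars $c_j$, and therefore
\begin{equation}\label{eq5.2}
\Big\|\sum_jc_jz_j\Big\|\leq C\Big(\sum_jc_j^2\Big)^{1/2}\quad\text{and}\quad\sum_j\xi(z_j)^2\leq C^2\|\xi\|^2
\end{equation}
for all scalars $c_j$ and all functionals $\xi$. In particular $\|\Gamma\|\leq C$ on $\Omega$, while $\|\Gamma\|\leq\sqrt n$ everywhere.

\vskip2mm
\noindent\emph{Step 2: the norm of $Tv$ concentrates.}
Let $v\in P$ be a unit vector and $f=\|Tv\|$. Let $\xi$ be a norming functional of $Tv$, chosen as a function of $z_1,\dots,z_n$. If $f_j$ is obtained by replacing $z_j$ with an independent copy $z_j'$, then $f-f_j\leq sn^{-1/2}|\xi(z_j)-\xi(z_j')|$. Now $z_j'$ is independent of $\xi$. The Efron--Stein inequality and \eqref{eq5.2} thus give
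$$
\Var f\leq\frac{2s^2}{n}\,\E\sum_j\big(\xi(z_j)^2+\xi(z_j')^2\big)\leq\frac{2s^2}{n}\big(C^2+n^{-1}+n^{-5}\big)\longrightarrow0 .
$$

\vskip2mm
\noindent\emph{Step 3: the plane $TP$ is almost Euclidean.}
The seminorms $\varphi_n(v)=\E\|Tv\|$ on $P$ are uniformly bounded, and $\varphi_n(v)\geq\|v\|$ because $\E\,\Gamma=0$. We have
$$
gTv=Rv+\frac s{\sqrt n}\sum_{j=1}^n(Rv,R^{j+1}a)\,gz_j,
$$
and $(gz_1,\dots,gz_{n-1})$ has the same law as $(z_2,\dots,z_n)$. So deleting the last term of the sum in $gTv$, and the first term of the sum in $T(Rv)$, leaves two random vectors with the same law. As $\|gTv\|=\|Tv\|$, it follows that
$$
|\varphi_n(Rv)-\varphi_n(v)|\leq2sn^{-1/2}\|v\| .
$$
Pass to a further subsequence along which $\varphi_n$ converges. The limit is a seminorm invariant under $R$, so it equals $\lambda\|\cdot\|$ for some $\lambda\geq1$. By Step 2, $\|Tv\|\to\lambda$ in probability for every unit vector $v\in P$. Since $\|T\|\leq\frac32$ on $\Omega$, a finite net on the circle shows that, for every $\delta>0$, the map $\lambda^{-1}T$ is a $\delta$-isometry with probability tending to $1$.

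Let $\eta>0$. By Lemma \ref{le2.3}, with probability tending to $1$ there is a rotation $g'$ of $Z$ with $g'|_P\sim_\eta\lambda^{-1}T$. As $J$ is linear on $P$, we have $\sum_l\alpha_lJ(g'v_l)=0$. Since $J$ is homogeneous and $2K$-Lipschitz, $\|\sum_l\alpha_lJ(Tv_l)\|\leq8K\lambda\eta$. Thus
\begin{equation}\label{eq5.3}
\Big\|\sum_l\alpha_lJ(Tv_l)\Big\|\longrightarrow0\quad\text{in probability.}
\end{equation}

\vskip2mm
\noindent\emph{Step 4: testing the duality map.}
Let $c_j$ be the sign of the (non-random) number $\sum_l\alpha_l\psi_n(R^{-j}v_l)$, and put
$$
w=\frac1{\sqrt n}\sum_{j=1}^nc_jz_j,\qquad Y=\sum_l\alpha_lH_{v_l}(\Gamma v_l,w).
$$
For a unit vector $v\in P$ and $j\neq k$ we have $\E\,H_v(z_j,z_k)=0$. By \ref{le5.1}(1),
$$
\E\,H_v(z_j)=\E\,H_{g^{-j}v}(u_j)=b_n(R^{-j}v).
$$
Since also $(v,R^ja)=(R^{-j}v,a)$, we obtain
$$
\E\,Y=\frac1n\sum_{j=1}^n\Big|\sum_l\alpha_l\psi_n(R^{-j}v_l)\Big|\longrightarrow\int_{SO(2)}\Big|\sum_l\alpha_l\psi(Sv_l)\Big|\,dS .
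$$
Here $dS$ is the Haar probability measure, and we used the uniform convergence $\psi_n\to\psi$ and the equidistribution of the powers of $R$.

On the other hand, on $\Omega$ we have $\|w\|\leq C$ and $\|s\Gamma v_l\|\leq sC\leq\frac12$. As $\sum_l\alpha_lJv_l=0$, it follows from \ref{le5.1}(2) that
$$
|Y|\leq\frac Cs\,\Big\|\sum_l\alpha_lJ(Tv_l)\Big\|+12\,C^2\omega(2sC)\quad\text{on }\Omega .
$$
Moreover, $|Y|\leq4KC^2$ on $\Omega$, while $|Y|\leq4Kn$ on the complement, whose probability is at most $n^{-2}$. Together with \eqref{eq5.3} this gives $\limsup\E|Y|\leq12\,C^2\omega(2sC)$. Hence
$$
\int_{SO(2)}\Big|\sum_l\alpha_l\psi(Sv_l)\Big|\,dS\leq12\,C^2\omega(2sC).
$$
The left-hand side does not depend on $s$, so it vanishes. The integrand is continuous, and taking for $S$ the identity yields \eqref{eq5.1}.
\end{proof}

We are ready for the main results, which we state with all their hypotheses.

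\begin{theo}\label{th5.3}
Let $X$ be a real Banach space isomorphic to a Hilbert space. Suppose that $X$ is almost transitive and ap-transitive on $\ell_2^2$, as is the case when $X$ is Fra\"iss\'e. If the norm of $X$ is twice differentiable at some non-zero point, then $X$ is isometric to a Hilbert space.
\end{theo}
\begin{proof}
Assume $K>1$, and take $Z$, $x$, $y$ as in Proposition \ref{prop4.1}. Applying \ref{prop4.1}(2) to $tu$ and letting $t\to0$, we find that $H_x\leq F\leq H_y$ on $X$. For each $n$, choose $\mu_n^\pm$ and $\kappa_n$ as in Proposition \ref{prop3.4}, with $\eps$ so small that $\sigma(\mu_n^+)\leq n^{-6}$ and $\kappa_n\geq(K+1)/2$. Regarding $\mu_n^+$ as a measure on $Z$ does not increase its weak variance. By \ref{prop3.4}(1),
$$
\int H_x\,d\mu_n^+=\frac1{\kappa_n}\int H_x\,d\mu_n^-\leq\frac2{K+1}<1\leq\int H_y\,d\mu_n^+ .
$$
This contradicts Proposition \ref{prop5.2}. Hence $K=1$.
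\end{proof}

\begin{coro}\label{cor5.4}
The following are equivalent for a separable real Fra\"iss\'e space $X$:
\begin{enumerate}
\item the norm of $X$ is $C^\infty$ away from the origin;
\item $X$ has cotype $2$ and its norm is twice differentiable at some non-zero point;
\item $X$ is isometric to $\ell_2$.
\end{enumerate}
\end{coro}
\begin{proof}
Clearly (3) implies (1) and (2). For the converse implications it suffices, by Theorem \ref{th5.3}, to show that $X$ is isomorphic to a Hilbert space. Under (1), composing the norm with a suitable smooth function gives a $C^\infty$ bump function, and Theorem \ref{th1.1} applies.

Under (2), there are a unit vector $v$ and a constant $M$ such that
$$
F(v+h)+F(v-h)\leq2F(v)+2MF(h)
$$
for all $h$. (For small $h$ this comes from differentiability, and for the remaining $h$ from the triangle inequality.) By almost transitivity and homogeneity the same inequality holds for all $v$. Induction on the number of vectors shows that $X$ has type $2$. A space of type $2$ and cotype $2$ is isomorphic to a Hilbert space, by Kwapie\'n's theorem \cite{Kw}.
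\end{proof}

\begin{rem}\label{re5.5}
No finite order of differentiability would do in \ref{cor5.4}(1). If $p>k\geq 2$ is not an even integer, then $L_p[0,1]$ is Fra\"iss\'e \cite{FLMT} and has a $C^k$ norm (see \cite{DGZ}, Chapter V). The same spaces show that the assumptions on the isomorphism type in \ref{th5.3}, and on the cotype in \ref{cor5.4}(2), cannot be omitted.
\end{rem}

\begin{pb}\label{pb5.6}
Does Theorem \ref{th5.3} hold without differentiability? Our proof uses it to separate the contributions of the individual vectors $z_j$ to $J(Tv)$ in Step 4.
\end{pb}

\section{The polynomial case}

We now drop every assumption on planes, keeping only the standing hypothesis of Section 3. Sampling two points from the same measure $\mu^-$ produces a second kind of extremal plane.

\begin{propo}\label{prop6.1}
Let $K>1$, let the norm of $X$ be twice differentiable at some point, and let $Z$ be an ultrapower of $X$. Then there are unit vectors $y,y'\in Z$ with
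$$
\langle Jy,y'\rangle=\langle Jy',y\rangle=0\quad\text{and}\quad H_y(y')=H_{y'}(y)=K .
$$
\end{propo}
\begin{proof}
For unit vectors $x,y\in X$ and $t>0$, the inequality $F\geq Q_x^+$ gives
$$
r(y,tx)+r(y,-tx)\geq2Q_x^+(y)+2t^2-2 .
$$
Therefore $H_y(x)\geq1-\omega(t)-(1-Q_x^+(y))/t^2$. Take $\mu^\pm$ and $\kappa$ as in Proposition \ref{prop3.4}, and put $t=\eps^{1/4}$. By \ref{prop3.4}(1) and (2),
$$
\iint H_y(y')\,d\mu^-(y')\,d\mu^-(y)=\kappa\iint H_y(x)\,d\mu^+(x)\,d\mu^-(y)\geq\kappa\big(1-\omega(\eps^{1/4})-\eps^{1/2}\big).
$$
The right-hand side tends to $K$ as $\eps\to0$. In view of \ref{le5.1}(1) and \ref{prop3.4}(3), the function
$$
(K-H_y(y'))+(K-H_{y'}(y))+\langle Jy,y'\rangle^2+\langle Jy',y\rangle^2
$$
has non-negative summands, and its integral against $\mu^-\times\mu^-$ tends to $0$. So there are unit vectors $y_\iota,y_\iota'\in X$ at which it is at most $\eps_\iota$. Put $y=(y_\iota)$ and $y'=(y_\iota')$. The map $J$ is computed coordinatewise, and so is $H$, by the uniqueness in Lemma \ref{le5.1}. The claim follows.
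\end{proof}

Thus, for twice differentiable norms, the upper constant in \eqref{eq3.1} is optimal, and the distance from $X$ to Hilbert space is determined by the two-dimensional subspaces of $X$. For polynomials of low degree, the plane just constructed violates the lower bound in \eqref{eq3.1}.

\begin{theo}\label{th6.2}
Let $X$ be an almost transitive real Banach space isomorphic to a Hilbert space. If $\|x\|^4$ or $\|x\|^6$ is a continuous homogeneous polynomial, then $X$ is isometric to a Hilbert space.
\end{theo}
\begin{proof}
Let $\|x\|^{2m}$ be a polynomial, with $m\in\{2,3\}$, and assume $K>1$. The norm is twice differentiable, so we may take $y,y'$ as in Proposition \ref{prop6.1}. The function $p(s,t)=\|sy+ty'\|^{2m}$ is a binary form of degree $2m$, being a limit of such forms. Both $p(1,t)$ and $p(t,1)$ are of the form $1+mKt^2+o(t^2)$. Hence
$$
p=s^4+2Ks^2t^2+t^4\quad\text{or}\quad p=s^6+3Ks^4t^2+cs^3t^3+3Ks^2t^4+t^6 .
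$$
In the second case, \eqref{eq3.1} gives $p(1,t)\leq(1+Kt^2)^3$ for all real $t$, which forces $c=0$.

Put $v=y+y'$ and $h=y-y'$. Then $\|v\|=\|h\|$, and $\|v+\tau h\|^{2m}=p(1+\tau,1-\tau)$ equals
$$
(2+2K)+(12-4K)\tau^2+O(\tau^4)\quad\text{or}\quad(2+6K)+(30-6K)\tau^2+O(\tau^4),
$$
respectively. Taking $m$-th roots we obtain
$$
\frac{H_v(h)}{F(h)}=\frac{3-K}{1+K}\quad\text{or}\quad\frac{H_v(h)}{F(h)}=\frac{5-K}{1+3K}.
$$
By \eqref{eq3.1} this ratio is at least $1/K$. In both cases that inequality reduces to $(K-1)^2\leq0$, a contradiction.
\end{proof}

From degree $8$ on, Proposition \ref{prop6.1} no longer determines the middle coefficients of $p$, and the argument stops.

\end{document}
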